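\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,lmodern,hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathbb A}
\renewcommand{\S}{\mathbb S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HdC}{{\mathbf H}_\C^2}
\newcommand{\HdR}{{\mathbf H}_\R^2}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\PO}{\mathrm{PO}}
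\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\arc}[2]{{#1}\curvearrowright{#2}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\be}{{\bm e}}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\bz}{{\bm z}}
\newcommand{\bp}{{\bm p}}
\newcommand{\bP}{{\bm P}}
\newcommand{\bQ}{{\bm Q}}
\newcommand{\bN}{{\bm N}}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\eps}{\varepsilon}

\title{Secants of slim curves and of quasi-Fuchsian limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two points of the sphere $\S^3=\partial\HdC$ lie on a unique $\C$-circle. Falbel, Guilloux and Will proved that the $\C$-circles through pairs of points of a closed curve cover $\S^3$ when the curve is obtained from an $\R$-circle by a deformation through slim circles. We prove this for every slim circle. We then prove it, without slimness, for every circle that is the limit set of a finitely generated discrete subgroup of $\PU(2,1)$, with the sole and necessary exception of $\C$-circles.

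It follows from the first result that a convex cocompact group with slim limit set is virtually free or virtually a surface group with zero Toledo invariant. We also construct, in every genus, convex cocompact deformations of $\R$-Fuchsian groups that are not slim. This answers two questions of Falbel, Guilloux and Will.
\end{abstract}

\section{Introduction}

This paper is about the position of a closed curve in the boundary $\S^3$ of the complex hyperbolic plane $\HdC\subset\CP^2$ with respect to complex lines. The curves we have in mind are limit sets of \emph{quasi-Fuchsian groups}, by which we mean finitely generated discrete subgroups of $\PU(2,1)$ whose limit set is a topological circle. Parabolic elements and torsion are allowed. The simplest examples preserve a complex line or a real plane of $\HdC$. They are called $\C$-Fuchsian and $\R$-Fuchsian, and their limit sets are $\C$-circles and $\R$-circles.

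Two distinct points $x,y$ of $\S^3$ cut the $\C$-circle through them into two arcs, $\arc xy$ and $\arc yx$. We call a closed set $E\subset\S^3$ \emph{sweeping} if every point of $\S^3\setminus E$ lies on an arc $\arc xy$ with $x,y\in E$. An $\R$-circle is sweeping: the arcs foliate its complement, as the orbits of the geodesic flow foliate the unit tangent bundle of $\HdR$. A $\C$-circle is not sweeping, since it contains all its arcs. Our aim is to decide what happens for other curves.

\subsection{Slim circles}

Falbel, Guilloux and Will \cite{FGW} study three properties of a closed set $E\subset\S^3$.
\begin{itemize}
\item $E$ is \emph{hyperconvex} if no three of its points lie on a $\C$-circle.
\item $E$ is \emph{horizontal} if, whenever $x_n\ne y_n$ tend to the same point $e$ in $E$, the complex line through $x_n$ and $y_n$ tends to the complex line tangent to $\S^3$ at $e$.
\item $E$ is \emph{slim} if $\sup|\A(x,y,z)|<\pi/2$, where $\A$ is the Cartan invariant and $x,y,z$ range over $E$.
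\end{itemize}
Slimness implies the other two properties \cite[Remark 3.10, Proposition 3.11]{FGW}. The surjectivity part of \cite[Theorem 4.4]{FGW} says that a circle is sweeping if it can be joined to an $\R$-circle by a continuous family of slim circles. The proof carries an intersection number along the family, and the authors ask, right after the statement, whether every slim circle is sweeping. To our knowledge, their theorem is the most general one available. We answer the question positively.

\begin{theorem*}[Theorem \ref{thm:slim}]
Every horizontal and hyperconvex circle in $\S^3$ is sweeping. In particular, so is every slim circle, and a slim set that contains a circle is equal to that circle.
\end{theorem*}

Neither hypothesis can be dropped (Example \ref{ex:sharp}). For a $C^1$ Legendrian knot there is a classical argument: its vertical projection in any Heisenberg chart encloses zero signed area, so it has a double point. Our curves have no such regularity, and we use a winding number instead. It equals $\pm1$ if some point is not swept, and a cyclic symmetry makes it a multiple of $3$.

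Convex cocompact groups with hyperconvex limit set are hyperconvex Anosov groups in the sense of Pozzetti, Sambarino and Wienhard \cite{PSW}. Farre, Pozzetti and Viaggi \cite{FPV} proved that hyperconvex subgroups of $\PSL(d,\C)$ are virtually isomorphic to convex cocompact Kleinian groups. In $\PU(2,1)$ the theorem leaves far fewer possibilities.

\begin{corollary*}[Corollary \ref{cor:groups}]
A convex cocompact subgroup of $\PU(2,1)$ with hyperconvex limit set is virtually free, or is virtually a closed surface group with zero Toledo invariant.
\end{corollary*}

\subsection{Quasi-Fuchsian limit sets}

Many quasi-Fuchsian limit sets are therefore not slim, for instance those of the groups with non-zero Toledo invariant constructed by Goldman, Kapovich and Leeb \cite{GKL}. Screw parabolic elements also prevent slimness \cite[Proposition 3.23]{FGW}. Our main result covers all these groups.

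\begin{theorem*}[Theorem \ref{thm:main}]
Let $\Gamma$ be a finitely generated discrete subgroup of $\PU(2,1)$ whose limit set $\Lambda$ is a topological circle. Then $\Lambda$ is sweeping if and only if it is not a $\C$-circle.
\end{theorem*}

Suppose that a point $p$ is not swept. The projection of $\Lambda$ from $p$ is then injective, and so is the projection from any point of the orbit $\Gamma p$. Thus the projection from a point of $\Lambda$ is a limit of injective maps. On the other hand, unless $\Lambda$ is an $\R$-circle or a $\C$-circle, we show that each piece of this projection crosses all its small translates. These two facts restrict collinear triples and cusps so much that the winding number argument still applies.

\subsection{Deformations that are not slim}

Small deformations of a cocompact $\R$-Fuchsian group are slim \cite{PSW,FGW}. The first open question in \cite[Section 1.5]{FGW} is whether slimness persists on the entire connected component of convex cocompact representations. It does not.

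\begin{theorem*}[Theorem \ref{thm:bending}]
For every closed orientable surface $\Sigma$ of genus at least $2$, there is a path of convex cocompact representations $\pi_1(\Sigma)\to\PU(2,1)$ from an $\R$-Fuchsian representation to one whose limit set has three points on a $\C$-circle.
\end{theorem*}

So even in this component, the main theorem applies to groups that \cite{FGW} does not reach. The examples are bending deformations, introduced in this setting by Apanasov \cite{Apanasov}. We bend along a geodesic of small length $\ell$ until its two sides make an angle $\theta$. The group remains convex cocompact at least until $\theta$ is of order $\ell^2$, whereas a collinear triple appears for $\theta$ of order $\ell^{3/2}$.

\subsection{Further questions and open problems}

We do not treat the crown uniformisations of \cite{FGW}. The conjecture made there about the $(3,3,4)$-triangle group has been proved by Ma and Xie \cite{MaXie}. Our results leave the following questions open.
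\begin{itemize}
\item Is every slim circle a deformation of an $\R$-circle through slim circles?
\item Is the limit set of a Zariski dense convex cocompact subgroup of $\PU(2,1)$ sweeping as soon as it contains a circle?
\end{itemize}

\section{Secants and projections along $\C$-circles}

We fix notation here and collect the facts from plane topology that we need. See \cite{Goldman} for complex hyperbolic geometry. A \emph{circle} is a subset of $\S^3$ homeomorphic to $\R/\Z$. An \emph{interval} of a circle is a compact connected proper subset with more than one point. We write $E^{(n)}$ for the set of $n$-tuples of pairwise distinct points of $E$. Bold letters denote lifts to $\C^3$.

\subsection{Coordinates}

In the ball model, the \emph{ball lift} of a point $(x_1,x_2)$ is $(x_1,x_2,1)$. Ball lifts of distinct points of the closed ball satisfy $\Re\la\bx,\by\ra<0$.

In the Siegel model, $\la X,Y\ra=X_1\bar Y_3+2X_2\bar Y_2+X_3\bar Y_1$. The \emph{standard lift} of $\infty$ is $(1,0,0)$, and that of the point $[\zeta,t]$ of the Heisenberg group is $(w,\zeta,1)$, where $w=-|\zeta|^2+it$. We regard $\zeta$ and $w$ as functions on $\S^3\setminus\{\infty\}$. For standard lifts, $\la\bx,\bm\infty\ra=1$ and
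\begin{equation}\label{eq:product}
\la\bx,\by\ra=w(x)-w(y)+2\overline{\zeta(y)}\bigl(\zeta(x)-\zeta(y)\bigr).
\end{equation}

The Cartan invariant $\A(x,y,z)=\arg(-\la\bx,\by\ra\la\by,\bz\ra\la\bz,\bx\ra)\in[-\frac\pi2,\frac\pi2]$ is continuous and alternating on triples of distinct points. It equals $\pm\pi/2$ exactly when the points are \emph{collinear}, that is, on one complex line. A set on which it vanishes identically lies in an $\R$-circle.

\subsection{Projections}

A \emph{secant} of $E$ is a complex line that meets $E$ at least twice. We say that $p\in\S^3\setminus E$ is \emph{free} if it lies on no secant. So $E$ is sweeping if and only if it has no free point.

Let $\det$ be the determinant in the Siegel basis. For a non-zero null vector $\be$, define $\zeta_\be:\S^3\setminus\{e\}\to\C$, up to an additive constant, by
\begin{equation}\label{eq:projection}
\zeta_\be(x)-\zeta_\be(y)=\frac{\det(\be,\bx,\by)}{\la\bx,\be\ra\la\by,\be\ra}.
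\end{equation}
For $\be=\bm\infty$ the function $\zeta$ satisfies this relation. Since $\SU(2,1)$ is transitive on non-zero null vectors, $\zeta_\be$ always exists. It is the radial projection along chains studied in \cite{Dufloux}. Its fibres are the $\C$-circles through $e$, so $p$ is free exactly when $\zeta_\bp$ is injective on $E$. Up to additive constants,
\begin{equation}\label{eq:scaling}
\zeta_{g\be}\circ g=\zeta_\be\quad(g\in\SU(2,1)),\qquad \zeta_{s\be}=s\bar s^{-2}\zeta_\be\quad(s\in\C^*).
\end{equation}
The map $s\mapsto s\bar s^{-2}$ is onto $\C^*$. Hence we can rotate and rescale the projection at will by changing the lift.

\subsection{Facts from plane topology}

A continuum is a non-empty compact connected metric space. It is \emph{non-trivial} if it has more than one point. We use the following standard facts, see \cite[Chapter V]{Nadler} and \cite[Chapters II and IV]{HW}.
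\begin{itemize}
\item[(T1)] If no component of a compact metric space meets both of two closed subsets, then the space is a disjoint union of two compact sets, one containing each of them.
\item[(T2)] If $K$ is a continuum and $U\ne K$ is a closed neighbourhood of $x$ in $K$, then the component of $x$ in $U$ meets the boundary of $U$.
\item[(T3)] A closed subset of an open disc that contains no non-trivial continuum is zero-dimensional. Its complement is therefore non-empty and connected.
\end{itemize}
We need two consequences of (T1). First, if a continuum $K$ is mapped onto an interval $I$, then every interval $B\subset I$ is the image of a subcontinuum. Otherwise (T1), applied to the preimage of $B$ and to the preimages of its endpoints, would disconnect $K$. Second, let $N$ be a compact subset of a closed annulus. If no component of $N$ meets both boundary circles, then some essential simple closed curve avoids $N$. Indeed, (T1) splits the union of $N$ and the boundary into two compact sets, one containing each circle. A regular level set of a smooth function separates them, and one of its components is essential.

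\begin{definition}
Let $X,Y\subset\C$ be images of paths and let $m>0$. We say that $X$ and $Y$ \emph{cross with margin $m$} if, in some orthonormal coordinates $(\xi_1,\xi_2)$ of the plane, $\xi_1(X)$ contains the $m$-neighbourhood of $\xi_1(Y)$ and $\xi_2(Y)$ contains the $m$-neighbourhood of $\xi_2(X)$.
\end{definition}

Paths that cross must meet, because they lie in the rectangle $\xi_1(X)\times\xi_2(Y)$ and join its two pairs of opposite sides. If $X,Y$ cross with margin $m$, then any two paths within Hausdorff distance $m/3$ of $X$ and $Y$ cross with margin $m/3$.

\section{Sweeping by arcs of $\C$-circles}

In this section we give a criterion for a circle to be sweeping and apply it to slim circles. The criterion allows collinear triples, as Section \ref{sec:limit} requires.

\subsection{A winding number}

Let $E$ be a circle, parametrised by a homeomorphism $\varphi:\R/\Z\to E$. The coordinates of a loop in $E^{(2)}$ or $E^{(3)}$ all have the same degree, which we call the degree of the loop. Set $D(x,y,z)=\det(\bx,\by,\bz)$, computed with ball lifts.

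\begin{lemma}\label{lem:one}
If $p$ is free, then $D(\cdot,\cdot,p)$ has winding number $\pm1$ along every loop of degree one in $E^{(2)}$.
\end{lemma}

\begin{proof}
The denominators in \eqref{eq:projection} have negative real part, so we may replace $D(x,y,p)$ by $\zeta_\bp(x)-\zeta_\bp(y)$. This is the secant map of the Jordan curve $\zeta_\bp(E)$, as in Hopf's proof of the Umlaufsatz \cite{Hopf}. The winding number of $u-v$ identifies $\pi_1(\{(u,v)\in\C^2: u\ne v\})$ with $\Z$. For the unit circle, a loop of degree one represents a generator. By the Schoenflies theorem the same holds for every Jordan curve.
\end{proof}

For $z\in E$, the set $P_z=(E\setminus\{z\})^{(2)}$ consists of two open discs. Let $Z_z\subset P_z$ be the closed set of pairs $(x,y)$ such that $x,y,z$ are collinear. Consider the following conditions.
\begin{itemize}
\item[(C1)] No set $Z_z$ contains a non-trivial continuum.
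\item[(C2)] For each $z\in E$, the function $D(\cdot,\cdot,z)$ has winding number zero along every loop in $P_z\setminus Z_z$.
\item[(C3)] For each $\eps>0$ there is a loop of degree one in $E^{(2)}$ along which the $\C$-circle through $x$ and $y$ has Euclidean diameter less than $\eps$.
\end{itemize}
The next lemma uses the invariance of the determinant under cyclic permutations. For a related use of its antisymmetry on boundaries of Anosov groups, see \cite{PT}.

\begin{lemma}\label{lem:three}
Assume (C1) and (C2). Then the winding number of $D$ along a loop of degree one of non-collinear triples in $E^{(3)}$ is a multiple of $3$.
\end{lemma}

\begin{proof}
Exchanging two coordinates only changes the sign of $D$, so we may assume that the triples are positively oriented. Via $\varphi$, the universal cover of the set of such triples is
\[T=\{(a,b,c)\in\R^3: a<b<c<a+1\}.\]
The coordinates $c$ and $u=(c-b,c-a)$ identify $T$ with $\R\times\Delta$, where $\Delta$ is an open triangle. Let $W\subset T$ be the open set where $D\neq0$, and let $W_c\subset\Delta$ be its slices. By (C1) and (T3), each $W_c$ is non-empty and connected. By (C2), $D$ has a continuous logarithm on each slice.

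We claim that $W$ is connected and that $D$ has a continuous logarithm $L$ on $W$. Given $c_0$, choose $u_0\in W_{c_0}$ and an open interval $V\ni c_0$ with $V\times\{u_0\}\subset W$. Choose a continuous logarithm of $D$ on $V\times\{u_0\}$, and extend it to each slice in the unique possible way. The result is continuous on $W\cap(V\times\Delta)$. Indeed, given $(c,u)$ in this set, a path from $u_0$ to $u$ in $W_c$ and a small closed disc about $u$ remain in $W_{c'}$ for $c'$ close to $c$, and they can be used to compute the extension. Moreover $W\cap(V'\times\Delta)$ is connected for each subinterval $V'\subset V$. So these local logarithms differ by constants on overlaps, and they can be glued along $\R$. This proves the claim.

The map $\sigma(a,b,c)=(b,c,a+1)$ preserves $T$ and $D$. As $W$ is connected, $L\circ\sigma=L+2\pi im$ for some $m\in\Z$. A loop of degree one lifts to a path in $W$ from a point $(a,b,c)$ to $(a+1,b+1,c+1)=\sigma^3(a,b,c)$. Its winding number is therefore $3m$.
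\end{proof}

\begin{proposition}\label{prop:criterion}
A circle satisfying (C1), (C2) and (C3) is sweeping.
\end{proposition}

\begin{proof}
Suppose that $p$ is free. For $x=\varphi(a)$ put $x^*=\varphi(a+\frac12)$. The closed ball is strictly convex, so $x$ is not on the Euclidean segment $[p,x^*]$. By compactness, the distance from $x$ to $[p,x^*]$ exceeds some $\eps>0$ for all $x\in E$. Take a loop $(x(s),y(s))$ given by (C3) for this $\eps$.

The secant through $x(s)$ and $y(s)$ meets the closed ball in a disc of diameter less than $\eps$ that contains $x(s)$. It therefore misses $[p,x(s)^*]$. Moving the third point along this segment gives a homotopy in $\C^*$ between the loops $D(x(s),y(s),p)$ and $D(x(s),y(s),x(s)^*)$. This contradicts Lemmas \ref{lem:one} and \ref{lem:three}.
\end{proof}

\subsection{Horizontal and hyperconvex circles}

\begin{theorem}\label{thm:slim}
Every horizontal and hyperconvex circle $E$ is sweeping. In particular, so is every slim circle, and a slim set that contains a circle is equal to that circle.
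\end{theorem}

\begin{proof}
By hyperconvexity the sets $Z_z$ are empty. This gives (C1), and also (C2) because the components of $P_z$ are discs. By horizontality and compactness, the diameter of the $\C$-circle through $\varphi(a)$ and $\varphi(a+\delta)$ tends to $0$ with $\delta$, uniformly in $a$. This gives (C3). Finally, adding a point to a sweeping circle creates a collinear triple, which a slim set cannot contain.
\end{proof}

\begin{example}\label{ex:sharp}
Each hypothesis alone is insufficient.
\begin{enumerate}
\item In the ball model, take the circle $\{(\xi,\xi^2):|\xi|=r\}$, where $r^2+r^4=1$. It lies on a smooth conic, so it is hyperconvex. Its secants are the lines $x_2=(\xi+\xi')x_1-\xi\xi'$. Since $|\xi\xi'|<1$, the point $(0,1)$ is free.
\item Let $c:\R/\Z\to\C$ parametrise the von Koch snowflake, with $|c(s)-c(s')|\asymp|s-s'|^\beta$ and $\beta=\log3/\log4\in(\frac12,1)$. Using Young's integral \cite{Young}, put $t(s)=\kappa s-2\int_0^s\Im(\bar c\,dc)$, where $\kappa$ makes $t$ periodic. Let $x,y$ be the points of parameters $s,s'$ on the circle $\{[c(s),t(s)]\}$. Young's estimate and \eqref{eq:product} give $\la\bx,\by\ra=O(|s-s'|)=o(|c(s)-c(s')|)$. So the slope $(w(x)-w(y))/(\zeta(x)-\zeta(y))$ of the secant approaches the slope $-2\overline{\zeta(y)}$ of the tangent line, and the circle is horizontal. The point $\infty$ is free because $c$ is injective.
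\end{enumerate}
\end{example}

\subsection{Groups with slim limit set}

Let $\Sigma=\Gamma\backslash\HdR$ be a closed oriented surface, let $\rho:\Gamma\to\PU(2,1)$ be a representation, and let $f:\HdR\to\HdC$ be equivariant. The canonical bundle $\mathcal K$ of $\HdC$ is the cube of the tautological line bundle, and $f^*\mathcal K$ descends to $\Sigma$. Its degree is $\pm\frac32\tau$, where $\tau$ is the Toledo invariant. One has $|\tau|\le|\chi(\Sigma)|$, see \cite{Toledo}.

\begin{corollary}\label{cor:groups}
Let $\Gamma\subset\PU(2,1)$ be convex cocompact with hyperconvex limit set $\Lambda$. Then $\Gamma$ is virtually free, or it has a finite index subgroup which is a closed orientable surface group with $\tau=0$.
\end{corollary}

\begin{proof}
Assume that $\Gamma$ is not virtually free. It acts cocompactly on $\Lambda^{(3)}$, so $|\A|$ attains its supremum and $\Lambda$ is slim, as in \cite[Proposition 3.26]{FGW}. The boundary of a hyperbolic group that is not virtually free contains a circle \cite{BK}. By Theorem \ref{thm:slim}, $\Lambda$ is a circle. By the convergence group theorem \cite{Tukia,Gabai,CJ}, after passing to a finite index subgroup, the action on $\Lambda$ is conjugate to that of $\pi_1(\Sigma)$ on $\partial\HdR$ for a closed oriented hyperbolic surface $\Sigma$.

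Identify the positively oriented triples $(x,y,z)\in\Lambda^{(3)}$ with unit tangent vectors of $\HdR$, and let $P$ be the image of the base point under $f$. The expression
\[\frac{\det(\bx,\by,\bz)\,\la\bP,\bP\ra^3}{\la\bx,\bP\ra\la\by,\bP\ra\la\bz,\bP\ra}\]
is non-zero and $\SU(2,1)$-invariant. It does not depend on the lifts of $x,y,z$, and it is homogeneous of degree $3$ in $\bP$. So it defines a nowhere vanishing section of the pull-back of $f^*\mathcal K^{-1}$ to the unit tangent bundle of $\Sigma$. With ball lifts, the factors of the denominator have negative real part. Hence the winding number $k$ of the section along a fibre is that of $D$, and $3$ divides $k$ by Lemma \ref{lem:three}. Composing the section with a vector field with isolated zeros shows that $f^*\mathcal K$ has degree $\pm k\chi(\Sigma)$. Thus $|k|\le3/2$, so $k=0$ and $\tau=0$.
\end{proof}

\section{Limit sets of quasi-Fuchsian groups}\label{sec:limit}

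We now replace slimness by invariance under a group.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finitely generated discrete subgroup of $\PU(2,1)$ whose limit set $\Lambda$ is a circle. Then $\Lambda$ is sweeping if and only if it is not a $\C$-circle.
\end{theorem}

A $\C$-circle is not sweeping, and an $\R$-circle is. \emph{In the rest of this section, $\Lambda$ is neither.} We will show that the existence of a free point implies (C1), (C2) and (C3), which contradicts Proposition \ref{prop:criterion}.

We use three standard properties of non-elementary discrete groups. The action on $\Lambda$ is minimal. The pairs $(g^+,g^-)$ of attracting and repelling points of loxodromic elements are dense in $\Lambda\times\Lambda$. Finally, every sequence of distinct elements has a subsequence $(\gamma_n)$ with the \emph{convergence property}: for some $a,r\in\Lambda$, we have $\gamma_n\to a$ locally uniformly on $\S^3\setminus\{r\}$ and $\gamma_n^{-1}\to r$ locally uniformly on $\S^3\setminus\{a\}$.

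\begin{lemma}\label{lem:no-interval}
No interval of $\Lambda$ lies in a $\C$-circle.
\end{lemma}

\begin{proof}
Suppose that $I$ does, and take a loxodromic $g\in\Gamma$ with $g^-$ in the interior of $I$. Each $g^kI$ shares an interval with $I$, so it lies in the same $\C$-circle. The union of the $g^kI$ is dense in $\Lambda$. Hence $\Lambda$ is that $\C$-circle.
\end{proof}

\subsection{The action on lifts of limit points}

Let $\hG$ be the preimage of $\Gamma$ in $\SU(2,1)$, and let $\hL\subset\C^3\setminus\{0\}$ be the set of all lifts of points of $\Lambda$. The two lemmas below are forms of known results on Zariski dense groups, see Guivarc'h--Raugi \cite{GR} and Winter \cite{Winter}. We give the usual cross-ratio argument, which is short in our case.

For a loxodromic $g\in\hG$, let $\mu(g)$ be its eigenvalue of modulus greater than $1$. As $k\to+\infty$, the matrices $\mu(g)^{-k}g^k$ converge to the projector
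\[\Pi_g=\frac{\la\,\cdot\,,\bm g^-\ra}{\la\bm g^+,\bm g^-\ra}\,\bm g^+.\]

\begin{lemma}\label{lem:eigenvalues}
The numbers $\mu(g)$ generate a dense subgroup of $\C^*$.
\end{lemma}

\begin{proof}
Let $H$ be the closure of this subgroup. For $(a,b,c,d)\in\Lambda^{(4)}$ put
\[X(a,b,c,d)=\frac{\la\bm a,\bm d\ra\la\bm c,\bm b\ra}{\la\bm a,\bm b\ra\la\bm c,\bm d\ra}.\]
If $g$ and $h$ have four distinct fixed points, then $\Pi_g\Pi_h$ has rank one and trace $X(g^+,g^-,h^+,h^-)\neq0$. This trace is therefore the limit of $\mu(g^kh^k)\mu(g)^{-k}\mu(h)^{-k}$. By density of the pairs of fixed points, $H$ contains all values of $X$. Since $X(b,a,d,c)=\overline{X(a,b,c,d)}$, it contains all values of $|X|^2$. As $a$ runs from $b$ to $d$, $|X|$ goes from $\infty$ to $0$. So $H\supset\R_{>0}$.

Suppose that $H\ne\C^*$. Then $\arg X=\A(a,d,b)-\A(c,d,b)$ takes finitely many values. So $\A$ is locally constant on $\Lambda^{(3)}$ in its first variable, hence in all three. It thus has a constant value $\alpha$ on positively oriented triples. We have $|\alpha|<\pi/2$ because $\Lambda$ is not a $\C$-circle.

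Assume $\infty\in\Lambda$, and order $\Lambda\setminus\{\infty\}$ by the orientation. On this set $\zeta$ is injective, and standard lifts satisfy $\la\bx,\by\ra\in e^{i\alpha}\R$ for $x<y$. For $x<y<z$, \eqref{eq:product} gives
\[2\bigl(\zeta(x)-\zeta(y)\bigr)\overline{\bigl(\zeta(y)-\zeta(z)\bigr)}=\la\bx,\by\ra+\la\by,\bz\ra-\la\bx,\bz\ra\in e^{i\alpha}\R.\]
Fixing $x$ and $y$, we see that the points $\zeta(z)$ with $z>y$ lie on one real line. For three such points the left-hand side is real and non-zero. Hence $\alpha=0$ and $\Lambda$ is an $\R$-circle, which we excluded.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $g\in\hG$ be loxodromic. Every lift of $g^+$ has a dense $\hG$-orbit in $\hL$. Consequently, a non-empty invariant open subset of $\hL$ contains all lifts of $g^+$.
\end{lemma}

\begin{proof}
Let $Y\subset\hL$ be the orbit closure of a lift $\be_0$ of $g^+$. List the loxodromic elements as $g_0=g,g_1,\dots$, and let $S_j$ be the closed subgroup of $\C^*$ generated by $\mu(g_0),\dots,\mu(g_j)$. We show by induction that $S_j\be_j\subset Y$ for some $\be_j\in\hL$. This holds for $j=0$.

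Given $\be_j$, choose a conjugate $h$ of $g_{j+1}$ with $h^-\neq e_j$. The group $\C^*/S_j$ is compact. So each $s\in S_{j+1}$ is a limit of numbers $s_n\mu(h)^{k_n}$ with $s_n\in S_j$ and $k_n\to+\infty$. Then $h^{k_n}(s_n\be_j)\to s\,\Pi_h\be_j$, and we can take $\be_{j+1}=\Pi_h\be_j$.

After multiplying each $\be_j$ by a power of $\mu(g)$, a subsequence converges to some $\be\in\hL$. Then $Y$ contains $S_j\be$ for all $j$, so it contains $\C^*\be$ by Lemma \ref{lem:eigenvalues}. Minimality of the action on $\Lambda$ gives $Y=\hL$.
\end{proof}

\subsection{Projections cross their small translates}

\begin{proposition}\label{prop:crossing}
There exists $\eta>0$ with the following property. Let $\bz\in\hL$ and let $I\subset\Lambda\setminus\{z\}$ be an interval. For every sufficiently small $v\in\C^*$, there are intervals $A,B\subset I$ such that $\zeta_\bz(A)$ and $\zeta_\bz(B)+v$ cross with margin $\eta|v|$.
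\end{proposition}

\begin{proof}
Fix a loxodromic $g\in\hG$. Call the lengths of the real and imaginary projections of a path its \emph{width} and \emph{height}. Define
\begin{align*}
O&=\{\be\in\hL:\ \zeta_\be(A)\text{ has width}>1\text{ and height}<1\text{ for some }A\},\\
O'&=\{\be\in\hL:\ \zeta_\be(A)\text{ and }\zeta_\be(B)+1\text{ cross for some }A,B\},
\end{align*}
where $A,B$ are intervals in $\Lambda\setminus\{e\}$. By \eqref{eq:projection} and \eqref{eq:scaling}, both sets are open and invariant.

\emph{The set $O$ is non-empty.} Take $\be\in\hL$ and an interval in $\Lambda\setminus\{e\}$. Its image has diameter $d>0$ by Lemma \ref{lem:no-interval}. Choose a minimal subinterval $A$ whose image has diameter $d$. The endpoints of $A$ are then the only pair of points of $A$ whose images are at distance $d$. Change the lift so that these two images are on a horizontal line. The width is then $d$ and the height is less than $d$. A rescaling gives a point of $O$.

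\emph{The set $O'$ is non-empty.} By Lemma \ref{lem:dense}, $O$ contains all lifts of $g^+$. Apply this to two lifts $\be,\be'$ with $\zeta_{\be'}=i\zeta_\be$. We obtain intervals $A,B$ such that $\zeta_\be(A)$ has width $>1$ and height $<1$, while $\zeta_\be(B)$ has width $<1$ and height $>1$. So $\zeta_\be(A)$ and $\zeta_\be(B)+v$ cross for all $v$ in a non-empty open set. Choose $v\ne0$ in it. A lift of $g^+$ whose projection is $\zeta_\be/v$ belongs to $O'$.

Thus $O'$ also contains all lifts of $g^+$. Fix one, $\bm g^+$, and consider the compact set $Q=\{s\bm g^+:1\le|s|\le|\mu(g)|\}$. There exist $\eta>0$, a neighbourhood $U$ of $Q$ in $\hL$, and finitely many pairs of intervals $A_j,B_j\subset\Lambda\setminus\{g^+\}$ such that, for each $\be\in U$ and some $j$, the paths $\zeta_\be(A_j)$ and $\zeta_\be(B_j)+1$ cross with margin $\eta$.

Now let $\bz$ and $I$ be given. By minimality, after moving both by an element of $\hG$, we may assume that $g^-$ is interior to $I$. In particular $\Pi_g\bz\ne0$. Given $v$, choose $s$ with $s\bar s^{-2}=1/v$, so that $|s|=|v|$. Then choose $k\in\Z$ with $s\mu(g)^k\Pi_g\bz\in Q$. As $v\to0$ we have $k\to+\infty$. So for small $v$, the vector $\be=g^k(s\bz)$ lies in $U$, and all the intervals $g^{-k}A_j$ and $g^{-k}B_j$ lie in $I$. By \eqref{eq:scaling}, $\zeta_\be\circ g^k=\zeta_\bz/v$. Hence one of the pairs $(g^{-k}A_j,g^{-k}B_j)$ has the required property.
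\end{proof}

\subsection{Collinear triples in the presence of a free point}

\emph{From now on we assume that $\Lambda$ has a free point $p$.} All points of $\Gamma p$ are free, and this orbit accumulates at every point of $\Lambda$.

\begin{lemma}\label{lem:C2}
Condition (C2) holds.
\end{lemma}

\begin{proof}
Let $q_n\to z$ be free points. The functions $D(\cdot,\cdot,q_n)$ do not vanish on the two discs forming $P_z$, so their winding numbers along loops in $P_z$ are zero. They converge uniformly to $D(\cdot,\cdot,z)$.
\end{proof}

We need this approximation to first order. Put a given point $z\in\Lambda$ at $\infty$, and lift free points $q_n\to z$ as $\bm q_n=(1,a_n,b_n)$. Then $r_n=|a_n|+|b_n|$ is positive and tends to $0$. Pass to a subsequence so that $(a_n,b_n)/r_n\to(a,b)\ne(0,0)$. For standard lifts,
\[\det(\bm q_n,\bx,\by)=\bigl(1-b_nw(x)\bigr)\bigl(1-b_nw(y)\bigr)\bigl(\pi_n(x)-\pi_n(y)\bigr),\qquad \pi_n=\frac{\zeta-a_nw}{1-b_nw}.\]
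So on any compact subset of $\Lambda\setminus\{\infty\}$, the map $\pi_n$ is defined and \emph{injective} for large $n$, and uniformly
\begin{equation}\label{eq:expansion}
\pi_n=\zeta+r_n\bigl(h+o(1)\bigr),\qquad\text{where } h=(b\zeta-a)w.
\end{equation}

\begin{lemma}\label{lem:C1}
Condition (C1) holds.
\end{lemma}

\begin{proof}
Suppose that $K\subset Z_\infty$ is a non-trivial continuum. For $(x,y)\in K$ we have $\zeta(x)=\zeta(y)$ and $w(x)\ne w(y)$. The function $\zeta(x)$ is non-constant on every non-trivial subcontinuum of $K$. Otherwise one of the two factors would contain an interval lying in a $\C$-circle, against Lemma \ref{lem:no-interval}. We can therefore choose $(x_0,y_0)\in K$ with $b\zeta(x_0)\ne a$. Then
\[v_0=h(y_0)-h(x_0)=\bigl(b\zeta(x_0)-a\bigr)\bigl(w(y_0)-w(x_0)\bigr)\ne0.\]
Using (T2), replace $K$ by a small non-trivial subcontinuum containing $(x_0,y_0)$. Its images in the two factors are then disjoint intervals $I$ and $J$, on each of which $h$ varies by less than $\eta|v_0|/4$.

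For large $n$, apply Proposition \ref{prop:crossing} to $I$ and $v=r_nv_0$. It gives intervals $A,B\subset I$. Some subcontinuum of $K$ has image $B$ in the first factor. Let $B'\subset J$ be its image in the second, so that $\zeta(B')=\zeta(B)$. By \eqref{eq:expansion}, for large $n$ the paths
\[\pi_n(A)-r_nh(x_0)\quad\text{and}\quad\pi_n(B')-r_nh(x_0)\]
are within Hausdorff distance $\eta|v|/3$ of $\zeta(A)$ and $\zeta(B)+v$ respectively. So they cross, and hence meet. This contradicts the injectivity of $\pi_n$ on $I\cup J$.
\end{proof}

\subsection{Cusps and small $\C$-circles}

It remains to prove (C3). We first deal with parabolic elements. Such an element is conjugate in $\PU(2,1)$ either to a map $[\zeta,t]\mapsto[\omega\zeta,t\pm1]$ with $|\omega|=1$, or to the \emph{horizontal translation}
\begin{equation}\label{eq:horizontal}
(w,\zeta,1)\longmapsto(w-2\zeta-1,\ \zeta+1,\ 1).
\end{equation}

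\begin{lemma}\label{lem:parabolic}
Every parabolic element of $\Gamma$ is conjugate to \eqref{eq:horizontal}.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ contains $u:[\zeta,t]\mapsto[\omega\zeta,t\pm1]$, so that $\infty\in\Lambda$. If $\omega^k=1$ for some $k\geq1$, then $Z_\infty$ contains all pairs $(x,u^kx)$ with $x\in\Lambda\setminus\{\infty\}$. This contradicts (C1).

Otherwise, choose $x_0\in\Lambda\setminus\{\infty\}$ with $\zeta_0=\zeta(x_0)\ne0$, and an interval $I\ni x_0$ on which $|\zeta-\zeta_0|<\eta|\zeta_0|/3$. Take $k$ large with $\omega^k$ close to $1$. Then $u^kI\cap I=\emptyset$, and Proposition \ref{prop:crossing} applies to $v=(\omega^k-1)\zeta_0$, giving $A,B\subset I$. On $I$ we have $|\zeta\circ u^k-(\zeta+v)|<\eta|v|/3$. So $\zeta(A)$ and $\zeta(u^kB)$ cross. For large $n$ the same is true of $\pi_n(A)$ and $\pi_n(u^kB)$, which contradicts the injectivity of $\pi_n$.
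\end{proof}

The next lemma is the only place where finite generation is used.

\begin{lemma}\label{lem:cusps}
If a sequence of triples leaves every compact subset of $\Gamma\backslash\Lambda^{(3)}$, then its Cartan invariants tend to $0$.
\end{lemma}

\begin{proof}
By Selberg's lemma we may pass to a torsion-free subgroup of finite index preserving the orientation of $\Lambda$. It acts faithfully on $\Lambda$ as a convergence group. By \cite{Tukia,Gabai,CJ}, a homeomorphism $\psi:\R\cup\{\infty\}\to\Lambda$ conjugates this action to that of a Fuchsian group. The latter is finitely generated and of the first kind, so it is a lattice.

It suffices to prove the conclusion along a subsequence. Regard the triples as ideal triangles in the upper half-plane. After extraction, their centres go out to one cusp. Normalise this cusp to be $\infty$, with stabiliser generated by $s\mapsto s+1$. Moving the triples by the group, we may assume that the imaginary parts of the centres tend to $\infty$. The centre of an ideal triangle is at bounded distance from each side. Hence the Euclidean distances between the finite vertices tend to $\infty$.

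The element $u\in\Gamma$ corresponding to $s\mapsto s+1$ has infinite order and a single fixed point in $\Lambda$, so it is parabolic. By Lemma \ref{lem:parabolic}, we may assume that $\psi(\infty)=\infty$ and that $u$ is given by \eqref{eq:horizontal}. Then $u^k(w,\zeta,1)=(w-2k\zeta-k^2,\zeta+k,1)$. Since $\psi(s+k)=u^k\psi(s)$ and $\psi([0,1])$ is compact, standard lifts satisfy
\[\la\bm\psi(s),\bm\psi(s')\ra=-(s-s')^2+O(|s-s'|)\qquad\text{for }|s-s'|\ge1.\]
So the argument of $-\la\bm\psi(s),\bm\psi(s')\ra$ tends to $0$ as $|s-s'|\to\infty$. Each of our Cartan invariants is a sum of three such arguments, or a single one if a vertex is $\infty$.
\end{proof}

\begin{lemma}\label{lem:C3}
Condition (C3) holds.
\end{lemma}

\begin{proof}
Suppose that it fails for some $\eps$. Let $N\subset\Lambda^{(2)}$ be the closed set of pairs whose $\C$-circle has diameter at least $\eps$. For $n\geq3$, it meets every essential simple closed curve in the annulus $\{(\varphi(s),\varphi(s')):\frac1n\le s'-s\le\frac12\}$. So it contains a continuum $K_n$ joining the two boundary circles. Choose $(x_n,y_n)\in K_n$ on the circle $s'-s=\frac1n$. After extraction, $x_n$ and $y_n$ tend to a point $e$, and the secants through them converge. The limit line meets the closed ball in a set of diameter at least $\eps$, so it is not tangent to $\S^3$.

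Fix $z_0\in\Lambda\setminus\{e\}$. When the secants of a coalescing pair converge to a non-tangent line, one has $|\A(x_n,y_n,z_0)|\to\pi/2$ \cite[Lemma 3.6]{FGW}. By Lemma \ref{lem:cusps}, after a further extraction there are $\gamma_n\in\Gamma$ with
\[\gamma_n(x_n,y_n,z_0)\longrightarrow(x,y,z)\in\Lambda^{(3)}.\]
Since $x\neq y$, the $\gamma_n$ take infinitely many values, and we may assume that they have the convergence property. The repelling point must be $e$, again because $x\ne y$. The attracting point is then $z$.

Let $I,J$ be disjoint intervals of $\Lambda\setminus\{z\}$ with $x$ and $y$ in their respective interiors. The sets $\gamma_n^{-1}(I\times J)$ shrink to $(e,e)$, so they do not contain $K_n$ for large $n$. By (T2), the set $\gamma_nK_n\cap(I\times J)$ contains a continuum joining $\gamma_n(x_n,y_n)$ to the boundary of $I\times J$. A Hausdorff limit $K$ of these continua is a non-trivial continuum.

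Any $(x',y')\in K$ is a limit of pairs $\gamma_n(x'_n,y'_n)$ with $(x_n',y_n')\in N$. The $\C$-circle through $x_n'$ and $y_n'$ contains a point $z'_n$ at distance at least $\eps/2$ from $e$. Then $\gamma_nz'_n\to z$, so $x',y',z$ are collinear. Thus $K\subset Z_z$, which contradicts (C1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\Lambda$ had a free point, Lemmas \ref{lem:C2}, \ref{lem:C1} and \ref{lem:C3} would show that it satisfies the hypotheses of Proposition \ref{prop:criterion}. It would then have no free point. So $\Lambda$ is sweeping.
\end{proof}

\section{Convex cocompact deformations that are not slim}

This section is independent of the previous two. Its goal is the following statement.

\begin{theorem}\label{thm:bending}
For every closed orientable surface $\Sigma$ of genus at least $2$, there is a path of convex cocompact representations $\pi_1(\Sigma)\to\PU(2,1)$ from an $\R$-Fuchsian representation to one whose limit set has three points on a $\C$-circle.
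\end{theorem}

We normalise the distance on $\HdC$ by $\cosh d(P,Q)=|\la\bP,\bQ\ra|$ for lifts of norm $-1$, so that real planes have curvature $-1$. The group $\PSL(2,\R)\subset\PO(2,1)$ acts on $\partial\HdR=\{[v,0]:v\in\R\}\cup\{\infty\}$ by homographies.

\subsection{Bending along a short geodesic}

Let $\lambda$ be a simple closed curve that cuts off a one-holed torus $\Sigma_1$ from $\Sigma$. For each small $\ell>0$, choose a hyperbolic structure in which $\lambda$ is a geodesic of length $\ell$. Write its holonomy group as $\Gamma=\Gamma_1*_{\la\gamma\ra}\Gamma_2$, with $\Gamma_1=\pi_1(\Sigma_1)$ and $\gamma(v)=e^\ell v$. We arrange that the limit sets of $\Gamma_1$ and $\Gamma_2$ lie in $[0,+\infty]$ and $[-\infty,0]$.

For $\kappa\in\C^*$, the map $S_\kappa:[\zeta,t]\mapsto[\kappa\zeta,|\kappa|^2t]$ belongs to $\PU(2,1)$ and commutes with $\gamma$. For $\sigma\in\R$ and $0<\theta\le\pi$, let $\rho_{\sigma,\theta}$ be the inclusion on $\Gamma_1$ and the conjugation by $S_\kappa$ on $\Gamma_2$, where $\kappa=e^{\sigma+i(\theta-\pi)}$. The representation $\rho_{\sigma,\pi}$ is $\R$-Fuchsian, being a twist of $\Gamma$ along $\lambda$.

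\begin{proposition}\label{prop:cc}
There is a universal constant $C$ such that $\rho_{\sigma,\theta}$ is convex cocompact whenever $C\ell^2\le\theta\le\pi$.
\end{proposition}

\begin{proof}
Let $\Gamma$ act on $\HdR$ through $\rho_{\sigma,\pi}$. By the collar lemma, distinct lifts of $\lambda$ are at distance at least $L=2\log(1/\ell)$. Let $R_1,R_2$ be the closed complementary regions of these lifts that are stabilised by $\Gamma_1,\Gamma_2$. Define $f:\HdR\to\HdC$ to be the identity on $R_1$ and the rotation $S_{e^{i(\theta-\pi)}}$ on $R_2$, and extend it equivariantly with respect to $\rho_{\sigma,\theta}$. This map is continuous, and isometric on each region. It suffices to show that it is a quasi-isometric embedding.

Let $P\in R_1$ and $Q\in R_2$. Write their unit lifts as $\bP'+s\bN$ and $\bQ'-s'\bN$. Here $\bN$ is the real unit vector polar to the axis of $\gamma$ and pointing to $R_1$, the vectors $\bP',\bQ'$ are orthogonal to $\bN$, $s,s'\ge0$, and $a=-\la\bP',\bQ'\ra>0$. Then $\cosh d(P,Q)=a+ss'$, whereas
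\[\cosh d(fP,fQ)=|ae^{i\theta/2}-ss'e^{-i\theta/2}|\ge(a+ss')\sin(\theta/2).\]
By equivariance, any two points in adjacent regions satisfy
\begin{equation}\label{eq:loss}
d(fP,fQ)\ge d(P,Q)-\beta,\qquad\beta=\log\frac2{\sin(\theta/2)}\le\log\frac{2\pi}\theta.
\end{equation}

We finish with the usual local-to-global argument. Let $\delta$ be such that Gromov products in $\HdC$ satisfy $(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-\delta$. Take $C=2\pi e^{2\delta+1}$, so that $\beta+2\delta\le L-1$. Cut a geodesic segment $[P_0,P_n]$ of $\HdR$ at the points $P_1,\dots,P_{n-1}$ where it crosses lifts of $\lambda$, and put $x_j=fP_j$. By \eqref{eq:loss}, $(x_{j-1}|x_{j+1})_{x_j}\le\beta/2$. We claim that
\[(x_0|x_{j+1})_{x_j}\le\beta/2+\delta\qquad(1\le j\le n-1).\]
This holds for $j=1$. If it holds for $j-1$, then
\[(x_{j-1}|x_0)_{x_j}=d(x_{j-1},x_j)-(x_0|x_j)_{x_{j-1}}\ge L-\beta/2-\delta>\beta/2+\delta,\]
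and the inequality defining $\delta$, applied to $x_{j-1},x_0,x_{j+1}$, gives the claim for $j$. Summing, and using $(n-2)L\le d(P_0,P_n)$, we get
\[d(x_0,x_n)\ge d(P_0,P_n)-(n-1)(L-1)\ge\frac1Ld(P_0,P_n)-L.\]
Since $f$ is $1$-Lipschitz, it is a quasi-isometric embedding.
\end{proof}

\subsection{A collinear triple}

We now choose $\sigma$ and $\theta$ so that two limit points lie on one vertical line. The constants implicit in $O(\cdot)$ and $\asymp$ do not depend on $\ell$, which tends to $0$.

\begin{proof}[Proof of Theorem \ref{thm:bending}]
Let $d_0$ be the smallest distance between two boundary geodesics of $R_1$. It is realised by the axis of $\gamma$ and its image under some $h\in\Gamma_1$. The collar lemma gives $d_0\ge2\log(1/\ell)$. The boundary of $\Sigma_1$ has an embedded open collar of width $d_0/2$, so comparing areas gives $\ell\sinh(d_0/2)\le2\pi$.

Conjugating $\Gamma$ by a real dilation, we may assume that $\{h(0),h(\infty)\}=\{1\pm\eps\}$ with $0<\eps<1$. Then $\cosh d_0=1/\eps$, and therefore $\eps\asymp\ell^2$. As $h$ preserves $R_1$ and the orientation, $h(0)=1+\eps$, and $h$ maps the negative half-line onto $(1-\eps,1+\eps)$. Thus $h(v)=m(v/c)$ for some $c>0$, where
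\[m(v)=\frac{(1+\eps)-(1-\eps)v}{1-v}.\]
The action of $m$ on $\C^3$ is determined by linearity from its action on the vectors $(-v^2,v,1)$ with $v$ real. Applying it to $(-|v|^2,v,1)$ with $v$ non-real gives
\[\zeta(m[v,0])=\frac{(1-\eps)|v|^2-2v+1+\eps}{|v|^2-2v+1}.\]
For $s>0$ and $0<\theta<\pi$, the point $x=h[ce^{-s+i\theta},0]$ therefore satisfies
\begin{equation}\label{eq:zeta}
\zeta(x)=1+\frac{\eps\sinh s}{\cosh s-e^{i\theta}}.
\end{equation}
Put $q=|\cosh s-e^{i\theta}|^2=\cosh^2s-2\cosh s\cos\theta+1$. Then
\[\Im\bigl(e^{-i\theta}\zeta(x)\bigr)=\frac{\sin\theta}q\bigl(\eps\sinh s\,(2\cos\theta-\cosh s)-q\bigr),\]
which vanishes exactly when
\begin{equation}\label{eq:theta}
4\sin^2\frac\theta2=\frac{\eps\sinh s\,(2-\cosh s)-(\cosh s-1)^2}{\cosh s+\eps\sinh s}.
\end{equation}

Let $s$ range over $[\ell,3\ell]$. The right-hand side of \eqref{eq:theta} is $\eps s+O(\ell^4)\asymp\ell^3$. For small $\ell$, the equation thus defines a continuous function $\theta(s)\asymp\ell^{3/2}$. With this choice of $\theta$, \eqref{eq:zeta} gives
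\[|\zeta(x)-1|\le\frac{\eps\sinh s}{\sin\theta}=O(\ell^{3/2}).\]
Hence $\zeta(x)=r(s)e^{i\theta(s)}$, where $r$ is positive and continuous and $\log r(s)=O(\ell^{3/2})$. The values of $s+\log r(s)$ then cover an interval of length greater than $\ell$. So we can fix $s\in[\ell,3\ell]$ and $k\in\Z$ with
\[ce^{-s}=e^{k\ell}r(s).\]
Write $r=r(s)$ and $\theta=\theta(s)$.

Choose $g\in\Gamma_2$ with attracting fixed point $v_0\in(-\infty,0)$, and define $\sigma$ by $e^\sigma|v_0|=r$. For small $\ell$ we have $\theta\ge C\ell^2$. By Proposition \ref{prop:cc}, the representations $\rho_{\sigma,\theta'}$ with $\theta\le\theta'\le\pi$ are all convex cocompact. They form a path from an $\R$-Fuchsian representation to $\rho=\rho_{\sigma,\theta}$.

The attracting point of $\rho(g)$ is $y=[re^{i\theta},0]$. That of $\rho(\gamma^kg\gamma^{-k})$ is $[ce^{-s+i\theta},0]$, so that of $\rho(h\gamma^kg\gamma^{-k}h^{-1})$ is $x$. That of $\rho(\gamma)$ is $\infty$. The points $y,x,\infty$ are thus the images, under the boundary map of $\rho$, of $v_0<0$, $h(e^{k\ell}v_0)\in(1-\eps,1+\eps)$ and $\infty$. The boundary map is injective, so they are three distinct limit points. Since $\zeta(x)=\zeta(y)$, they lie on one $\C$-circle.
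\end{proof}

\end{document}
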